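# The phase diagram for eigenfunctions of the Dyson transfer operator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Johansson, Öberg and Pollicott proved that the transfer operator of a ferromagnetic pair potential has a continuous eigenfunction if the variations are square summable and $\beta<\beta_c$. We prove that both conditions are necessary, for every summable ferromagnetic interaction. For the Dyson interaction $\beta k^{-\alpha}$ with $1<\alpha<2$, we also determine at every temperature whether there is an integrable eigenfunction. There is none at $\beta_c$. For $\beta>\beta_c$ there is one if and only if $\alpha>3/2$.

## 1. Introduction

Let $\mathbb N=\{0,1,\dots\}$ and $X=\{\pm1\}^{\mathbb N}$, and let $T$ be the shift. Fix a nonzero summable sequence $J_0(k)\ge0$, $k\ge1$, and put $J=\beta J_0$ with $\beta>0$. Define
$$\phi(x)=x_0\sum_{k\ge1}J(k)x_k,\qquad \mathcal Lf(x)=\sum_{a=\pm1}e^{\phi(ax)}f(ax),\qquad r_n=\sum_{k>n}J(k).$$
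The variations of $\phi$ are square summable exactly when $\sum r_n^2<\infty$. The *Dyson model* is the case $J(k)=\beta k^{-\alpha}$, where this condition means $\alpha>3/2$.

Let $m=m(\beta)$ be the spontaneous magnetisation of the Ising model on $\mathbb Z$ with couplings $J(|i-j|)$, and let $\beta_c=\inf\{\beta:m(\beta)>0\}\in(0,\infty]$. We call $J$ *irreducible* if its support has greatest common divisor $1$.

Let $\lambda$ be the spectral radius of $\mathcal L$ on $C(X)$. An *eigenmeasure* is a probability measure $\nu$ with $\mathcal L^*\nu=\lambda\nu$. An *eigenfunction* is a nonzero solution of $\mathcal Lh=\lambda h$. It is called *integrable*, respectively *bounded*, if it is a nonzero solution in $L^1(\nu)$, respectively $L^\infty(\nu)$, for some eigenmeasure $\nu$.

### Previous results

- Ruelle [21] and Walters [22] obtained a continuous eigenfunction when $\sum r_n<\infty$.
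- Johansson, Öberg and Pollicott [16] obtained one when $\sum r_n^2<\infty$ and $\beta<\beta_c$. They expected square summability to be sharp.
- Van Enter, Fernández, Makhmudov and Verbitskiy [11] obtained an integrable eigenfunction for the Dyson model for all $\alpha>1$ and small $\beta$. They conjectured that there is no continuous eigenfunction when $\alpha\le3/2$, and no eigenfunction when $\beta>\beta_c$.
- Makhmudov [18] extended the existence of an integrable eigenfunction to all $\beta<\beta_c$ and reproved the theorem of [16]. He left the sharpness conjecture open. His paper [17] treats an external field.
- Bissacot, Endo, van Enter and Le Ny [7] showed that the $g$-measure property fails for large $\beta$ and a range of $\alpha$. This excludes a continuous eigenfunction for those parameters.

### New results

**Theorem 1.** *For every $J$ as above, the following are equivalent.*

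*(a) $\sum r_n^2<\infty$ and $\beta<\beta_c$.*

*(b) $\mathcal L$ has a continuous eigenfunction.*

*(c) $\sup_n\lambda^{-n}\|\mathcal L^n\|<\infty$.*

*(d) There are a strictly positive $h\in C(X)$ and an eigenmeasure $\nu$ such that $\lambda^{-n}\mathcal L^nf\to\nu(f)h$ uniformly for every $f\in C(X)$.*

*If $J$ is irreducible, they are also equivalent to:*

*(e) $\mathcal L$ has a bounded eigenfunction.*

The implication (a)$\Rightarrow$(b) is the main theorem of [16]. The converse is new and proves the sharpness conjectures of [16] and [11]. It includes the boundary cases $\alpha=3/2$ and $\beta=\beta_c$, and it does not require $J$ to be monotone.

**Theorem 2.** *For the Dyson model with $1<\alpha<2$, an integrable eigenfunction exists if and only if*
$$\beta<\beta_c,\qquad\text{or}\qquad\beta>\beta_c\ \text{ and }\ \alpha>3/2 .$$

Together the two theorems give the following diagram, where "none" means that there is no integrable eigenfunction. The bold entries are new.

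| | $\beta<\beta_c$ | $\beta=\beta_c$ | $\beta>\beta_c$ |
|---|---|---|---|
| $3/2<\alpha<2$ | continuous [16] | **none** | **integrable, never bounded** |
| $1<\alpha\le3/2$ | integrable [11, 18], **never bounded** | **none** | **none** |

So the low-temperature conjecture of [11] is true for continuous and bounded eigenfunctions. For integrable eigenfunctions it is true when $\alpha\le3/2$, and false at every $\beta>\beta_c$ when $3/2<\alpha<2$. The threshold $3/2$ for integrability matches the one for product-type potentials [9].

One case of the Dyson model is not decided here: the existence of unbounded integrable eigenfunctions when $\alpha=2$ and $\beta\ge\beta_c$.

## 2. Preliminaries

Constants $c,C>0$ may change from line to line. We write $a\cdot\sigma=\sum_ua_u\sigma_u$ and $S_A=\sum_{u\in A}\sigma_u$. For a sequence $b$, let $b^{[n]}=b\mathbf 1_{[0,n)}$. For $x\in X$ put
$$b_u(x)=\sum_{j\ge0}J(u+j+1)x_j,\qquad\text{so that }|b_u(x)|\le r_u .$$
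If $y=(\sigma_{-1},\sigma_{-2},\dots)$, then $b(y)$ is the field that the negative half-line exerts on $\mathbb N$.

For $V=\mathbb Z$ or $\mathbb N$, let $H_j^V=\sum_{k\in V\setminus\{j\}}J(|j-k|)\sigma_k$, and let $\theta_j$ flip the spin at $j$. A probability measure $\rho$ is *Gibbs on $V$* if
$$\rho(f\circ\theta_j)=\rho\big(fe^{-2\sigma_jH_j^V}\big)$$
for all $j\in V$ and all local $f$. This is equivalent to the DLR equations.

Let $\mu^0,\mu^+,\mu^-$ be the free, plus and minus states on $\mathbb Z$. Let $\nu^0,\nu^+$ be the free and plus states on $\mathbb N$. Thus $\nu^+$ is the limit of the measures on $[0,N)$ with plus spins on $[N,\infty)$ and no spins at negative sites.

We use the following standard results. General facts about Gibbs measures can be found in [14].

**Correlation inequalities.** Consider a finite Ising ferromagnet.

- (Griffiths) With nonnegative fields, expectations of products of spins are nonnegative, and are nondecreasing in the couplings and fields.
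- (FKG) With arbitrary fields, the spins are nonnegatively correlated and the measure is stochastically increasing in the fields.
- (GHS) With nonnegative fields, $\operatorname{Cov}(\sigma_i,\sigma_j)$ is nonincreasing in each field.

In zero field these give Newman's bound [19]:
$$\langle e^{a\cdot\sigma}\rangle\le\exp\big(\tfrac12\langle(|a|\cdot\sigma)^2\rangle\big).\tag{1}$$
Indeed, Griffiths reduces to $a\ge0$, and then by GHS the second derivative of $t\mapsto\log\langle e^{ta\cdot\sigma}\rangle$ is largest at $t=0$.

The plus state dominates every Gibbs measure, and $0\le\nu^+(\sigma_j)\le m$. So if $m=0$, the Gibbs measures on $\mathbb Z$ and on $\mathbb N$ are unique, and hence tail trivial. The state $\mu^+$ is always ergodic. If $\sum r_n<\infty$, then $\beta_c=\infty$ [21].

**Sharpness** [1, 10]. If $\beta<\beta_c$, then $\chi=\sum_{k\in\mathbb Z}\mu^0(\sigma_0\sigma_k)<\infty$. If $\beta\ge\beta_c$, then for every finite $A\subset\mathbb Z$ and $o\in A$,
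$$\sum_{u\in A,\,v\notin A}J(|u-v|)\langle\sigma_o\sigma_u\rangle_A^{\rm free}\ge1 .$$
Take $A=[0,2n]$ and $o=n$. Reflection symmetry and Griffiths give
$$\sum_{u=0}^{2n}r_u\,\nu^0(\sigma_n\sigma_u)\ge\tfrac12\qquad(\beta\ge\beta_c,\ n\ge0).\tag{2}$$

**Invariant states** [20]. If $J$ is irreducible, every translation-invariant Gibbs measure on $\mathbb Z$ is a convex combination of $\mu^+$ and $\mu^-$.

**The critical Dyson model** [3, 13]. For $1<\alpha<2$ we have $m(\beta_c)=0$. For $\beta<\beta_c$ the infrared bound holds, with $C$ independent of $\beta$:
$$\sum_{k\in\mathbb Z}e^{ikp}\mu^0(\sigma_0\sigma_k)\le\frac{C}{\sum_{k\ge1}J(k)(1-\cos kp)},\qquad0<|p|\le\pi.\tag{3}$$

**The FK representation** [2, 15]. The FK measure gives a set $\omega$ of open edges the weight $2^{\#\text{clusters}}\prod_{e\in\omega}(e^{2J_e}-1)$. Assigning independent fair signs to the clusters gives the free Ising measure, also in the infinite-volume limit. For plus boundary conditions, the boundary is wired into one cluster, which gets the sign $+$. An edge $e=ij$ is open with probability $\frac12(1-e^{-2J_e})(1+\langle\sigma_i\sigma_j\rangle)$.

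The FK measure is stochastically increasing in the couplings. Conditionally on all other edges, any set of edges dominates the free FK measure on that set. In particular, each edge is conditionally open with probability at least $\tanh J_e\ge1-e^{-J_e}$.

A *sprinkling of intensity $J'$* opens each edge $e$ independently with probability $1-e^{-J'_e}$. Splitting edges into parallel edges, whose couplings add, gives the following.

**(D)** If $J\ge J^1+J^2+\cdots$ edge by edge, with all $J^i\ge0$, then the FK measure for $J$ dominates the union of independent free FK configurations for $J^1,J^2,\dots$. Any of these may be replaced by a sprinkling of the same intensity.

The next lemma turns eigenfunctions into questions of absolute continuity, as in [16, 11].

**Lemma 3.**

*(i) The measures $\nu^0$ and $\nu^+$ are eigenmeasures. Every eigenmeasure is Gibbs on $\mathbb N$.*

*(ii) If a $T$-invariant probability measure is absolutely continuous with respect to an eigenmeasure, its density is an eigenfunction.*

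*(iii) Let $J$ be irreducible. If there is an integrable eigenfunction, then $\mu^+|_{\mathbb N}\ll\nu$ for some Gibbs measure $\nu$ on $\mathbb N$. If there is a bounded eigenfunction, $\nu$ can be chosen so that the density is bounded.*

*Proof.* (i) Let $\sharp\in\{0,+\}$, and regard free boundary conditions as spins equal to $0$. Then $\mathcal L^*$ maps the measure on $[0,n)$ with boundary condition $\sharp$ to a multiple of the corresponding measure on $[0,n+1)$. In the limit, $\mathcal L^*\nu^\sharp=\lambda'\nu^\sharp$ for some $\lambda'>0$. We have $(\lambda')^n=\nu^\sharp(\mathcal L^n1)$ and
$$\frac{\max\mathcal L^n1}{\min\mathcal L^n1}\le\exp\Big(2\sum_{u<n}r_u\Big)=e^{o(n)}.$$
Hence $\lambda'=\lambda$.

Every eigenmeasure satisfies
$$\nu\big(f\cdot(g\circ T^n)\big)=\lambda^{-n}\nu(g\,\mathcal L^nf).\tag{4}$$
So the conditional expectation of $f$ given the spins in $[n,\infty)$ is $(\mathcal L^nf/\mathcal L^n1)\circ T^n$. These are the DLR equations.

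(ii) By (4) with $n=1$, the measure $h\nu$ is invariant if and only if $\mathcal Lh=\lambda h$ in $L^1(\nu)$.

(iii) If $\mathcal Lh=\lambda h$, then $\lambda|h|\le\mathcal L|h|$, and the two sides have the same $\nu$-integral. So $|h|$ is an eigenfunction, and we may assume $h\ge0$ and $\nu(h)=1$. Let $\mu$ be the translation-invariant extension of $h\nu$ to $\mathbb Z$.

Let $f$ be local, and let $f_n$ be its translate by $n$. For large $n$,
$$\mu(f\circ\theta_0)=\nu\big(h\cdot(f_n\circ\theta_n)\big)=\nu\big((h\circ\theta_n)\,f_n\,e^{-2\sigma_nH_n^{\mathbb N}}\big).$$
The flips act on $L^1(\nu)$ with uniformly bounded norms. Approximating $h$ by local functions therefore gives $\|h\circ\theta_n-h\|_{L^1(\nu)}\to0$. Also $|H_n^{\mathbb N}-H_n^{\mathbb Z}|\le r_n\to0$. So the right side tends to $\mu(fe^{-2\sigma_0H_0^{\mathbb Z}})$, and $\mu$ is Gibbs on $\mathbb Z$.

Thus $\mu=p\mu^++(1-p)\mu^-$. After a global spin flip we may assume $p\ge1/2$, and then $\mu^+|_{\mathbb N}\le2h\nu$. ∎

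## 3. Proof of Theorem 1

Necessity follows from comparing the probabilities of the cylinders $P_n=\{\sigma_0=\dots=\sigma_{n-1}=+1\}$.

**Proposition 4.** *Let $\sharp\in\{0,+\}$. If $\sup_n\mu^\sharp(P_n)/\nu^\sharp(P_n)<\infty$, then (a) holds.*

*Proof.* Put
$$q^n_u=r_u-r_{u+n},\qquad Y_n=(q^{n+1}-q^n)\cdot\sigma=\sum_{u\ge0}J(u+n+1)\sigma_u .$$
The field $q^n$ is nonnegative and summable, and $|Y_n|\le r_n$. Let $\Phi_n=\nu^\sharp(e^{q^n\cdot\sigma})$, and let $E_n$ denote expectation under $\Phi_n^{-1}e^{q^n\cdot\sigma}\nu^\sharp$. Put $\eta_n=E_nY_n\in[0,r_0]$.

*Step 1: $\sum\eta_n<\infty$.* Let $g_n=\mu^\sharp(\sigma_n=1\mid P_n)$ and $g_n'=\nu^\sharp(\sigma_n=1\mid P_n)$.

In $\mu^\sharp(\cdot\mid P_n)$, delete all couplings between the negative sites and the sites to the right of $n$. By Griffiths, applied in finite volume, this can only lower the probability that $\sigma_n=1$.

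Index the negative sites by $-1-u$. The system that remains is the product of the measure defining $E_n$ on the left and $\nu^\sharp(\cdot\mid P_n)$ on the right, reweighted by $e^{\sigma_nY_n}$. Here $Y_n$ is evaluated on the left spins. Hence
$$\frac{g_n}{1-g_n}\ge\frac{g'_n}{1-g'_n}\cdot\frac{E_ne^{Y_n}}{E_ne^{-Y_n}}\ge\frac{g'_n}{1-g'_n}\,\big(1+2e^{-r_0}\eta_n\big).$$
The second inequality uses $E_n\sinh Y_n\ge\eta_n$, which follows from Griffiths.

The numbers $g_n$ and $g_n'$ are bounded away from $0$ and $1$, so $\log(g_n/g_n')\ge c\eta_n$. Since $\mu^\sharp(P_N)/\nu^\sharp(P_N)=\prod_{n<N}g_n/g_n'$, we get $\sum\eta_n<\infty$.

*Step 2: $\sum r_u^2<\infty$.* Choose $d$ with $J(d)>0$. By Griffiths,
$$E_n\sigma_u\ge\tanh q^n_u\qquad\text{and}\qquad E_n\sigma_u\ge\tanh J(d)\,\tanh q^n_{u+d}.$$
For $n\ge d$ we have $q^n_{u+d}\ge J(u+n+1)=q_u^{n+1}-q_u^n$. Combining the two bounds gives $E_n\sigma_u\ge c\,q^{n+1}_u$. Therefore, for $n\ge d$,
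$$\eta_n\ge c\sum_u(q_u^{n+1}-q_u^n)\,q_u^{n+1}\ge\frac c2\big(\|q^{n+1}\|_2^2-\|q^n\|_2^2\big).$$
By Step 1, $\|q^n\|_2$ is bounded. Since $q^n\uparrow r$, we have $r\in\ell^2$.

*Step 3: $\beta<\beta_c$.* We have
$$\Phi_{n+1}/\Phi_n=E_ne^{Y_n}\le1+\eta_n+Cr_n^2 .$$
By Steps 1 and 2, $\Phi_n$ is bounded. Griffiths gives $\Phi_n\ge\frac12\nu^0\big((q^n\cdot\sigma)^2\big)$, so by monotone convergence
$$\sum_{u,v\ge0}r_ur_v\,\nu^0(\sigma_u\sigma_v)<\infty .$$
If $\beta\ge\beta_c$, then by (2) this sum is at least $\frac12\sum r_n$. Hence $\sum r_n<\infty$, so $\beta_c=\infty$, a contradiction. ∎

**(a)$\Rightarrow$(d).** Let $Z_n$ and $\langle\cdot\rangle_n$ be the free partition function and expectation on $[0,n)$. Then
$$Z_n^{-1}\mathcal L^nf(x)=\big\langle f(\sigma_{n-1},\dots,\sigma_0,x_0,x_1,\dots)\,e^{b(x)\cdot\sigma}\big\rangle_n.\tag{5}$$
By Griffiths, $\langle(a\cdot\sigma)^2\rangle_n\le\chi\|a\|_2^2$. Using (1), Cauchy–Schwarz and $|e^s-e^t|\le|s-t|(e^s+e^t)$, we get
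$$\big\langle|e^{a\cdot\sigma}-e^{a'\cdot\sigma}|\big\rangle_n\le C\|a-a'\|_2\qquad\text{whenever }\|a\|_2,\|a'\|_2\le\|r\|_2,\tag{6}$$
uniformly in $n$.

It follows that the continuous functions $\Psi_k(x)=\nu^0(e^{b(x)^{[k]}\cdot\sigma})\ge1$ converge uniformly to a continuous function $\Psi\ge1$. It also follows that replacing $b(x)$ by $b(x)^{[k]}$ in (5) causes an error of at most $C\|f\|_\infty\|r-r^{[k]}\|_2$.

Let $f$ be local, fix $k$, and let $n\to\infty$. The law of $(\sigma_0,\dots,\sigma_{k-1})$ converges to its law under $\nu^0$. Conditionally on any value of these spins, the reversed sequence $(\sigma_{n-1},\sigma_{n-2},\dots)$ converges in law to $\nu^0$. Indeed, every limit point is Gibbs on $\mathbb N$, and that Gibbs measure is unique.

So the truncated version of (5) converges to $\nu^0(f)\Psi_k(x)$, uniformly in $x$. Letting $k\to\infty$ shows that $Z_n^{-1}\mathcal L^nf\to\nu^0(f)\Psi$ uniformly. By density this holds for all $f\in C(X)$.

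Taking $f=1$ and integrating gives $\lambda^n/Z_n\to\nu^0(\Psi)$. So (d) holds with $h=\Psi/\nu^0(\Psi)$.

**(d)$\Rightarrow$(b).** The limit $h$ of $\lambda^{-n}\mathcal L^n1$ satisfies $\mathcal Lh=\lambda h$.

**(b)$\Rightarrow$(c).** Since $\nu^0$ has full support, the argument in Lemma 3(iii) shows that $|h|$ is a continuous eigenfunction. Its zero set contains all $T$-preimages of its points, so this set is empty or dense. Hence $\min|h|>0$, and $\lambda^{-n}\mathcal L^n1\le\max|h|/\min|h|$.

**(c)$\Rightarrow$(a).** For $g\ge0$, equation (4) gives $\nu^0(g\circ T^n)\le C\nu^0(g)$. The measure $\nu^0\circ T^{-n}$ is the marginal on $\mathbb N$ of the free state on $[-n,\infty)$. By Griffiths it converges to $\mu^0|_{\mathbb N}$. So $\mu^0(P_n)\le C\nu^0(P_n)$ for all $n$, and Proposition 4 applies.

**The equivalence with (e).** Since $\nu^0$ has full support, (b) implies (e). If $J$ is irreducible and (e) holds, then Lemma 3(iii) and FKG give $\mu^+(P_n)\le C\nu(P_n)\le C\nu^+(P_n)$. Proposition 4 gives (a). ∎

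## 4. Theorem 2 for $\beta\le\beta_c$

From now on, $J(k)=\beta k^{-\alpha}$ with $1<\alpha<2$.

### 4.1. Existence for $\beta<\beta_c$

This case is due to [11, 18], and we recall their entropy argument. The free measure on $[-N,N)$ is the product of the free measures on the two halves, reweighted by $e^W$, where $W$ is the interaction across the cut. Under the product measure $W$ has mean $0$, so $e^W$ has mean at least $1$.

The relative entropy with respect to the product is therefore at most
$$\langle W\rangle\le\sum_{k\ge1}kJ(k)\mu^0(\sigma_0\sigma_k)\le\beta\chi .$$
Lower semicontinuity of relative entropy gives $\mu^0|_{\mathbb N}\ll\nu^0$. Lemma 3(ii) gives an eigenfunction.

### 4.2. Nonexistence at $\beta_c$

Let $\beta=\beta_c$, and let $\mu$ and $\nu$ be the unique Gibbs measures on $\mathbb Z$ and $\mathbb N$. By Lemma 3(iii), it suffices to derive a contradiction from $\mu|_{\mathbb N}=h\nu$.

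The idea is that absolute continuity would force distant block spins to have asymptotically equal variances under $\mu$ and $\nu$. We show that connections through the negative half-line raise the variance by a fixed proportion.

*Step 1: moments.* For every interval $A\subset\mathbb N$,
$$c|A|^\alpha\le\mu(S_A^2)\le C|A|^\alpha,\qquad\nu(S_A^4)\le\mu(S_A^4)\le C|A|^{2\alpha}.\tag{7}$$

For inverse temperatures in $[\beta_c/2,\beta_c)$, the right side of (3) is at most $C|p|^{1-\alpha}$. So the second moment of $S_A$ is at most
$$C\int_0^\pi\min(|A|,1/p)^2\,p^{1-\alpha}\,dp\le C|A|^\alpha.$$
This bound passes to $\beta_c$, because free correlations are increasing limits of finite-volume correlations that are continuous in $\beta$. The fourth-moment bounds then follow from (1) and Griffiths.

For the lower bound put $G(k)=\mu(\sigma_0\sigma_k)$. By (2) and Griffiths, $\sum_{u=0}^{2n}r_uG(u-n)\ge\frac12$. Summing over $n<L$ gives
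$$\frac L2\le\sum_{u<2L}r_u\sum_{|k|<L}G(k)\le CL^{2-\alpha}\sum_{|k|<L}G(k).$$
With $L=\lfloor|A|/2\rfloor$ we obtain $\mu(S_A^2)\ge L\sum_{|k|<L}G(k)\ge cL^\alpha$. This proves (7), the case $|A|=1$ being trivial.

*Step 2: a consequence of absolute continuity.* Since $\nu$ is tail trivial, the conditional expectation of $h$ given the spins in $[L,\infty)$ tends to $1$ in $L^1(\nu)$. So the total variation distance between the marginals of $\mu$ and $\nu$ on $[L,\infty)$ tends to $0$. By Cauchy–Schwarz and (7), there are $\varepsilon_L\to0$ such that
$$|\mu(S_A^2)-\nu(S_A^2)|\le\varepsilon_L|A|^\alpha\qquad\text{for all intervals }A\subset[L,\infty).\tag{8}$$

*Step 3: no single cluster dominates.* Let $\omega$ be the free FK configuration on $\mathbb N$. Put $Q_A=\sum_K|K\cap A|^2$, where $K$ runs over the clusters of $\omega$. Then $Q_A=E(S_A^2\mid\omega)$, so $EQ_A=\nu(S_A^2)$ and $EQ_A^2\le\nu(S_A^4)$.

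By Hölder's inequality, (7) and (8), there is $c_1>0$ such that, for all large $L$ and all intervals $A\subset[L,\infty)$,
$$E\sqrt{Q_A}\ge\frac{(EQ_A)^{3/2}}{(EQ_A^2)^{1/2}}\ge c_1|A|^{\alpha/2}.$$

Let $L$ be a multiple of an integer $M$, and split $I=[L,2L)$ into intervals $I_1,\dots,I_M$ of equal length. Let $K_*$ be a cluster maximising $|K\cap I|$, and put
$$Y=Q_I-|K_*\cap I|^2,\qquad Y_s=Q_{I_s}-|K_*\cap I_s|^2 .$$
Then $\sum_sY_s\le Y$ and $\sqrt{Q_{I_s}}\le|K_*\cap I_s|+\sqrt{Y_s}$. Hence
$$\sum_{s=1}^M\sqrt{Q_{I_s}}\le\sqrt{Q_I}+\sqrt{MY}.$$
Taking expectations,
$$c_1M^{1-\alpha/2}L^{\alpha/2}\le CL^{\alpha/2}+\sqrt M\,E\sqrt Y .$$
Here $c_1$ and $C$ do not depend on $M$. Since $\alpha<2$, we can fix $M$ so large that $E\sqrt Y\ge cL^{\alpha/2}$.

We also have $EY\le EQ_I\le CL^\alpha$. Apply the Paley–Zygmund inequality to $\sqrt Y$ and Markov's inequality to $Q_I$. This gives constants $c_2,C_2>0$ such that the event
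$$\mathcal A=\{Y\ge c_2L^\alpha,\ Q_I\le C_2L^\alpha\}$$
has probability at least $c_2$ for all large multiples $L$ of $M$.

*Step 4: merging clusters through the negative half-line.* Let $\omega'$ be an independent copy of $\omega$, reflected by $u\mapsto-1-u$. Let $I'$ and $\mathcal A'$ be the reflections of $I$ and $\mathcal A$. Let $\zeta$ be an independent sprinkling of intensity $\beta(4L)^{-\alpha}$ on the edges between $I$ and $I'$. By (D), the free FK configuration on $\mathbb Z$ dominates $\omega\cup\omega'\cup\zeta$.

Condition on $\omega\in\mathcal A$ and $\omega'\in\mathcal A'$. For the clusters $K_i$ of $\omega$ and $K'_k$ of $\omega'$, put
$$a_i=L^{-\alpha/2}|K_i\cap I|,\qquad a'_k=L^{-\alpha/2}|K'_k\cap I'| .$$
These numbers are at most $\sqrt{C_2}$, and $c_2\le\sum_k(a'_k)^2\le C_2$.

Independently for different pairs $(i,k)$, the sprinkling joins $K_i$ to $K'_k$ with probability $1-\exp(-\beta4^{-\alpha}a_ia'_k)\ge ca_ia'_k$. So for $i\ne j$, the clusters $K_i$ and $K_j$ become connected with probability at least
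$$1-\exp\Big(-c\,a_ia_j\sum_k(a'_k)^2\Big)\ge c\,a_ia_j .$$
Each ordered pair that becomes connected adds $L^\alpha a_ia_j$ to $Q_I$. The conditional expected increase of $Q_I$ is therefore at least
$$cL^\alpha\sum_{i\ne j}a_i^2a_j^2\ge cL^{-\alpha}Q_IY\ge cL^\alpha .$$

Adding edges never decreases $Q_I$, and $P(\mathcal A\cap\mathcal A')\ge c_2^2$. We conclude that $\mu(S_I^2)-\nu(S_I^2)\ge cL^\alpha$ for arbitrarily large $L$. This contradicts (8). ∎

## 5. Theorem 2 for $\beta>\beta_c$

Now $m>0$. Recall that $y=(\sigma_{-1},\sigma_{-2},\dots)$. By the ergodic theorem, $\mu^+$-almost surely there is $C(y)<\infty$ such that $s_k:=y_0+\dots+y_{k-1}\ge mk/2-C(y)$ for all $k$. Summation by parts gives
$$b_u(y)=\sum_{k\ge1}\big(J(u+k)-J(u+k+1)\big)s_k\ge\frac m2r_u-C(y)J(u+1).$$
Since $J(u+1)/r_u\to0$, it follows that $\mu^+$-almost surely
$$b_u(y)\ge\frac m4r_u\quad\text{for all large }u.\tag{9}$$

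### 5.1. Nonexistence for $\alpha\le3/2$

We use a statistic of pseudo-likelihood type (compare [8]). Let $\rho$ be Gibbs on $V\in\{\mathbb N,\mathbb Z\}$, and put $\xi^V_j=\sigma_j-\tanh H_j^V$.

Given all spins other than $\sigma_j$, the variable $\xi_j^V$ has mean $0$ and variance at most $1$. For $k\ne j$, the variable $\xi_k^V$ differs by at most $J(|j-k|)$ from a function that does not depend on $\sigma_j$. Hence $|\rho(\xi_j^V\xi_k^V)|\le2J(|j-k|)$, and
$$\rho\Big(\big(\textstyle\sum_ja_j\xi_j^V\big)^2\Big)\le(1+4r_0)\|a\|_2^2.\tag{10}$$

Let $A_n=\sum_{j<n}r_j^2$, which tends to infinity because $\alpha\le3/2$. Put $U_n^V=A_n^{-1}\sum_{j<n}r_j\xi_j^V$.

Suppose there is an integrable eigenfunction. By Lemma 3(iii), $\mu^+|_{\mathbb N}\ll\nu$ for some Gibbs measure $\nu$ on $\mathbb N$. By (10), $U_n^{\mathbb N}\to0$ in $\nu$-probability, and hence in $\mu^+$-probability. By (10) again, $U_n^{\mathbb Z}\to0$ in $\mu^+$-probability. However,
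$$U_n^{\mathbb N}-U_n^{\mathbb Z}=\frac1{A_n}\sum_{j<n}r_j\Big(\tanh\big(H_j^{\mathbb N}+b_j(y)\big)-\tanh H_j^{\mathbb N}\Big).$$
All arguments of $\tanh$ here lie in $[-2r_0,2r_0]$. By (9), the lower limit of the right side is almost surely at least $m/(4\cosh^2(2r_0))>0$. This is a contradiction. ∎

### 5.2. A variance bound

Write $S_n=S_{[0,n)}$. The following estimate is proved in Section 6.

**Proposition 5.** *If $1<\alpha<2$ and $\beta>\beta_c$, then $\nu^+(S_n\le0)\le Ce^{-n^c}$ for all $n\ge1$.*

For a bounded real sequence $b$, let $\nu_b$ be the plus state on $\mathbb N$ with external field $b$, and put $F_j(b)=\nu_b(\sigma_j)$. For $b=0$ this state is $\nu^+$. FKG and GHS, applied in finite volume, give
$$0\le F_j(b+a)-F_j(b)\le F_j(a)-F_j(0)\qquad(a,b\ge0).\tag{11}$$

**Proposition 6.** *Let $1<\alpha<2$ and $\beta>\beta_c$. There is $C$ such that every nonnegative, nonincreasing, finitely supported sequence $v$ satisfies*
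$$\operatorname{Var}_{\nu^+}(v\cdot\sigma)\le C\|v\|_2^2 .$$

*Proof.* We reveal the spins from left to right and stop at the record times of $S_n$. At those times the revealed spins exert a nonnegative field, so (11) applies. All expectations are under $\nu^+$.

Let $\mathcal F_n$ be generated by $\sigma_0,\dots,\sigma_{n-1}$. Given $\mathcal F_n$, the sequence $(\sigma_{n+j})_{j\ge0}$ has law $\nu_{B^n}$, where
$$B^n_u=\sum_{k=1}^nJ(u+k)\sigma_{n-k}.$$
Put $w_u=J(u+1)$. Since $J$ is decreasing,
$$|B^{n+1}_u-B^n_u|\le J(u+1)+\sum_{k\ge1}\big(J(u+k)-J(u+k+1)\big)=2w_u.\tag{12}$$

*Step 1: record times.* Let $\tau_k=\min\{n:S_n=k\}$ for $k\ge0$, and put $\tau=\tau_1$. Since $\tau>n$ implies $S_n\le0$, Proposition 5 gives $E\tau^2<\infty$.

If $n=\tau_k$ with $k\ge1$, then $S_n-S_{n-i}\ge1$ for $1\le i\le n$. Summation by parts then gives
$$B^{\tau_k}\ge w\ge0\qquad(k\ge1).\tag{13}$$
Also $B^{\tau_0}=0$. The time $\tau$ is a decreasing function of the spins, so FKG and induction give
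$$E(\tau_{k+1}-\tau_k)^2\le E\tau^2\qquad(k\ge0).\tag{14}$$

*Step 2: the total response to the field $w$ is finite.* We claim that
$$\Gamma:=\sum_{j\ge0}\big(F_j(w)-F_j(0)\big)\le2E\tau.\tag{15}$$
Conditioning at time $\min(\tau,N)$ and using (13) gives
$$ES_N\ge-E\tau+E\sum_{0\le j<N-\tau}F_j(w).$$
On the other hand,
$$ES_N=\sum_{j<N}F_j(0)\le E\tau+E\sum_{0\le j<N-\tau}F_j(0).$$
Subtract and let $N\to\infty$. Monotone convergence gives (15).

Now let $b,b'\ge0$ satisfy $|b-b'|\le2\ell w$ for an integer $\ell$. Monotonicity and repeated use of (11) give
$$F_j(b')-F_j(b)\le F_j(b+2\ell w)-F_j(b)\le2\ell\big(F_j(w)-F_j(0)\big).$$
The same holds with $b$ and $b'$ exchanged. Hence
$$\sum_j|F_j(b')-F_j(b)|\le2\ell\Gamma.\tag{16}$$

*Step 3: martingale increments.* Consider the bounded martingale
$$M_n=E(v\cdot\sigma\mid\mathcal F_n)=\sum_{j<n}v_j\sigma_j+\sum_{j\ge0}v_{n+j}F_j(B^n).$$
Let $n=\tau_k$ and $n+\ell=\tau_{k+1}$. By (12), (13) and (16),
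$$\begin{aligned}|M_{n+\ell}-M_n|&\le\ell v_n+\sum_j(v_{n+j}-v_{n+\ell+j})+v_n\sum_j|F_j(B^{n+\ell})-F_j(B^n)|\\&\le(2+2\Gamma)\,\ell\,v_n .\end{aligned}$$
Since $\tau_k\ge k$, we have $v_n\le v_k$, and $M_{\tau_k}=v\cdot\sigma$ for all large $k$. Orthogonality of martingale increments and (14) give
$$\operatorname{Var}(v\cdot\sigma)=\sum_kE(M_{\tau_{k+1}}-M_{\tau_k})^2\le(2+2\Gamma)^2\,E\tau^2\,\sum_kv_k^2.\qquad∎$$

### 5.3. Existence for $\alpha>3/2$

By Lemma 3, it suffices to prove that $\mu^+|_{\mathbb N}\ll\nu^+$.

*Step 1: if $0\le b\le r$, then $\nu_b\ll\nu^+$.* Let $\psi(t)=\log\nu^+(e^{t\,b^{[n]}\cdot\sigma})$. By GHS, FKG and Proposition 6, for $t\ge0$,
$$\psi''(t)\le\operatorname{Var}_{\nu^+}(r^{[n]}\cdot\sigma)\le C\|r\|_2^2<\infty .$$
So the density $D_n=d\nu_{b^{[n]}}/d\nu^+$ satisfies
$$\nu^+(D_n^2)=e^{\psi(2)-2\psi(1)+\psi(0)}\le C,$$
uniformly in $n$.

Next we check that $\nu_{b^{[n]}}\to\nu_b$ weakly. The first measure is dominated by the second, so it suffices that the one-site means converge. By (11),
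$$0\le F_j(b)-F_j(b^{[n]})\le F_j(b-b^{[n]})-F_j(0).$$
A field supported on $[n,\infty)$ raises the magnetisation by no more than fixing plus spins on $[n,\infty)$. So the right side tends to $0$, by the definition of $\nu^+$.

It follows that $|\nu_b(f)|\le C\|f\|_{L^2(\nu^+)}$ for all continuous $f$. Hence $\nu_b\ll\nu^+$.

*Step 2: under $\mu^+$, the conditional law of $\sigma|_{\mathbb N}$ given $y$ is $\nu_{b(y)}$.* This is an instance of the global specifications of [12]. We include the proof.

Almost surely, the conditional law is a Gibbs measure on $\mathbb N$ with field $b(y)$, so it is dominated by $\nu_{b(y)}$. Let $\mu_N^+$ be the measure on $[-N,N)$ with plus boundary conditions. Then
$$\mu_N^+(\sigma_j)\ge\mu_N^+\big(F_j(b(y))\big)\ge\mu^+\big(F_j(b(y))\big).$$
The first inequality follows by conditioning on $y$. The second holds because $F_j(b(y))$ is increasing in $y$.

Letting $N\to\infty$ gives $\mu^+(\sigma_j)\ge\mu^+(F_j(b(y)))$. So the two ordered measures almost surely have the same one-site means, and they are therefore equal.

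*Step 3: conclusion.* By (9), almost surely $0\le b_u(y)\le r_u$ for all but finitely many $u$. Changing finitely many entries of the field replaces the plus state by an equivalent measure. So Step 1 gives $\nu_{b(y)}\ll\nu^+$ almost surely. By Step 2,
$$\mu^+|_{\mathbb N}=\int\nu_{b(y)}\,d\mu^+\ll\nu^+.\qquad∎$$

## 6. Proof of Proposition 5

We build large FK clusters by sprinkling, in the spirit of [4, 5]. For the Dyson model, Berger, Johansson and Öberg [6] obtained clusters of size $n^\gamma$ with probability close to $1$ along a sequence of scales. We need a rate at every scale, and also control of the finite clusters.

Call an event *very likely* if its complement has probability at most $Ce^{-n^c}$. We may assume that $n$ is large. Fix constants satisfying
$$\frac{1+\alpha}3<\gamma<1,\qquad\alpha-\gamma<\delta<2\gamma-1,\qquad a=\frac{\alpha-1}5,$$
and
$$0<\kappa<\min\Big(1-\gamma,\ \frac{a(2-\alpha)}\alpha\Big).$$
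Note that $2\gamma>\alpha$. Also fix $t_0<t_1<1$ with $t_0\beta>\beta_c$, and put $m_0=m(t_0\beta)>0$.

**Step 1.** *In the free FK measure with couplings $t_1J$ on an interval of length $n$, it is very likely that at least $m_0n/4$ vertices lie in clusters of size at least $n^a$.*

Let $\Lambda$ be an interval of length $\ell$. Let $Z^0(t)$ and $Z^+(t)$ be its Ising partition functions for the couplings $tJ$, with free boundary conditions and with plus spins on $\mathbb Z\setminus\Lambda$ respectively. The total $J$-coupling between $\Lambda$ and its complement is $2\sum_{u<\ell}r_u\le C\ell^{2-\alpha}$. Hence
$$\big|\log\big(Z^+(t)/Z^0(t)\big)\big|\le C\ell^{2-\alpha}\qquad(0\le t\le1).$$
By the mean value theorem, the derivative of this logarithm is at most $C\ell^{2-\alpha}$ at some $t\in[t_0,t_1]$. The boundary terms in the derivative are nonnegative, so at this $t$,
$$\sum_{\{i,j\}\subset\Lambda}J(|i-j|)\big(\langle\sigma_i\sigma_j\rangle^+-\langle\sigma_i\sigma_j\rangle^0\big)\le C\ell^{2-\alpha}.$$

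Couple the free and wired FK configurations for $tJ$ so that $\omega^0\subset\omega^1$. Let $D=|\omega^1\setminus\omega^0|$, counting also the edges that leave $\Lambda$. The formula for edge probabilities in Section 2 gives $ED\le C\ell^{2-\alpha}$.

The expected number of vertices of $\Lambda$ joined to the boundary in $\omega^1$ is $\sum_{i\in\Lambda}\langle\sigma_i\rangle^+\ge m_0\ell$. The $\omega^0$-cluster of each such vertex contains an endpoint of an edge of $\omega^1\setminus\omega^0$. So at most $2sD$ of these vertices lie in $\omega^0$-clusters of size less than $s$.

Take $s=\ell^{(\alpha-1)/2}$, so that $2sED=o(\ell)$. For large $\ell$, the expected number of vertices in free clusters of size at least $s$ is then at least $m_0\ell/2$. By monotonicity the same holds at $t_1$.

Now take $\ell=\lfloor\sqrt n\rfloor$, so that $s\ge n^a$. By (D), the configuration on an interval of length $n$ dominates independent free configurations on $\lfloor n/\ell\rfloor$ disjoint blocks of length $\ell$. Hoeffding's inequality proves the claim, with failure probability at most $e^{-c\sqrt n}$.

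**Step 2.** *Fix $\rho,\varepsilon\in(0,1)$ and let $R=\lceil n^\kappa\rceil$. Suppose that a graph on an interval of length $n$ has at least $\rho n$ vertices in clusters of size at least $s$, where $n^a\le s\le n^\gamma$. After a sprinkling of intensity $\varepsilon J$, it is very likely that at least $\rho n/4$ vertices lie in clusters of size at least $Rs$. The constants do not depend on the graph or on $s$.*

Let $U$ be the set of vertices in clusters of size at least $s$. Put $d=\lceil4Rs/\rho\rceil$, which is at most $n$ because $\gamma+\kappa<1$. Partition the interval into subintervals, called cells, with lengths in $[d,2d]$.

Call a cell *dense* if at least a fraction $\rho/2$ of its points lie in $U$. A dense cell contains at least $2Rs$ points of $U$. The set $U'$ of points of $U$ in dense cells satisfies $|U'|\ge\rho n/2$.

Call a cluster $K$ of the original graph *useful* if $|K\cap U'|\ge\rho|K|/4$. The other clusters contain at most $\rho n/4$ points of $U'$. So the useful clusters contain at least $\rho n/4$ vertices. Each useful cluster meets $U$, so it has at least $\rho s/4$ points in $U'$.

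Perform the sprinkling in $R$ independent rounds of intensity $\varepsilon J/R$. Fix a useful cluster $K$, and suppose that before some round the cluster containing $K$ has fewer than $Rs$ vertices. Then each point of $K\cap U'$ shares its cell with at least $Rs$ points of $U$ outside that cluster. The total intensity of the corresponding edges is at least
$$\frac\varepsilon R\cdot\frac{\rho s}4\cdot Rs\cdot\beta(2d)^{-\alpha}\ge c\,s^{2-\alpha}R^{-\alpha}\ge c\,n^{a(2-\alpha)-\kappa\alpha}.$$
The exponent is positive, so it is very likely that one of these edges opens. When one does, the cluster gains at least $s$ vertices.

A union bound over the $R$ rounds and the at most $n$ useful clusters proves the claim.

**Step 3.** *In the free FK measure with couplings $J$ on an interval of length $n$, it is very likely that some cluster has at least $n^\gamma$ vertices.*

Let $q=\lceil1/\kappa\rceil$. By (D), this measure dominates the configuration of Step 1 together with $q$ independent sprinklings of intensity $(1-t_1)J/q$. Apply Step 2 repeatedly until the cluster size exceeds $n^\gamma$. This takes at most $q$ applications, and $q$ does not depend on $n$.

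**Step 4: the infinite cluster.** Fix $N>n$. Let $\omega$ be the FK configuration on $\mathbb N$ in which the couplings inside $[N,\infty)$ are set to $+\infty$. It represents the Ising measure on $[0,N)$ with plus spins on $[N,\infty)$. All bounds below are uniform in $N$.

Partition $\mathbb N$ into consecutive intervals $I_0,I_1,\dots$ with $|I_k|=2^kn$. Thus $I_0=[0,n)$ and $I_1=[n,3n)$. By (D), $\omega$ dominates independent free configurations on the $I_k$ together with a sprinkling of intensity $J$ between consecutive intervals.

By Step 3 and a union bound over $k$, it is very likely that every $I_k$ contains a cluster with at least $|I_k|^\gamma$ vertices. Given such clusters, the sprinkling fails to join the one in $I_k$ to the one in $I_{k+1}$ with probability at most $\exp(-c(2^kn)^{2\gamma-\alpha})$. So it is very likely that all of them are joined.

Let $\mathcal C$ be the infinite cluster of the restriction of $\omega$ to $[n,\infty)$. We have shown that the following are very likely:

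- the infinite cluster of $\omega$ has at least $n^\gamma$ points in $I_0$;
- $\mathcal C$ has at least $n^\gamma$ points in $I_1$.

**Step 5: the finite clusters.** Reveal $\omega$ on $[n,\infty)$, which determines $\mathcal C$. Then reveal all remaining edges except those between $I_0$ and $\mathcal C$. This determines the components of $\omega$ restricted to $\mathbb N\setminus\mathcal C$. Every finite cluster of $\omega$ is one of these components and has no open edge to $\mathcal C$.

The unrevealed edges conditionally dominate a sprinkling of intensity $J$. Suppose that $|\mathcal C\cap I_1|\ge n^\gamma$. Then a component with at least $n^\delta$ points in $I_0$ has no open edge to $\mathcal C$ with probability at most $\exp(-cn^{\delta+\gamma-\alpha})$. There are at most $n$ such components, and $\delta+\gamma>\alpha$.

So it is very likely that every finite cluster has fewer than $n^\delta$ points in $I_0$. In that case
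$$\sum_{K\text{ finite}}|K\cap I_0|^2\le n^{1+\delta}.$$

Finally, assign the signs. On the events of Steps 4 and 5, the infinite cluster contributes at least $n^\gamma$ to $S_n$, and the finite clusters have independent fair signs. Hoeffding's inequality gives
$$P(S_n\le0\mid\omega)\le\exp\big(-\tfrac12n^{2\gamma-1-\delta}\big).$$
Since $\delta<2\gamma-1$, it is very likely that $S_n>0$, uniformly in $N$. Letting $N\to\infty$ proves Proposition 5, and completes the proof of Theorem 2. ∎

## References

1. M. Aizenman, D. Barsky, R. Fernández, The phase transition in a general class of Ising-type models is sharp, *J. Stat. Phys.* 47 (1987).
2. M. Aizenman, J. Chayes, L. Chayes, C. Newman, Discontinuity of the magnetization in one-dimensional $1/|x-y|^2$ Ising and Potts models, *J. Stat. Phys.* 50 (1988).
3. M. Aizenman, H. Duminil-Copin, V. Sidoravicius, Random currents and continuity of Ising model's spontaneous magnetization, *Comm. Math. Phys.* 334 (2015).
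4. I. Benjamini, V. Tassion, Homogenization via sprinkling, *Ann. Inst. H. Poincaré Probab. Stat.* 53 (2017).
5. N. Berger, Transience, recurrence and critical behavior for long-range percolation, *Comm. Math. Phys.* 226 (2002).
6. N. Berger, A. Johansson, A. Öberg, Equality of the critical inverse temperatures for the one- and two-sided Dyson models, arXiv:2512.17451.
7. R. Bissacot, E. Endo, A. van Enter, A. Le Ny, Entropic repulsion and lack of the $g$-measure property for Dyson models, *Comm. Math. Phys.* 363 (2018).
8. S. Chatterjee, Estimation in spin glasses: a first step, *Ann. Statist.* 35 (2007).
9. L. Cioletti, M. Denker, A. Lopes, M. Stadlbauer, Spectral properties of the Ruelle operator for product-type potentials on shift spaces, *J. London Math. Soc.* 95 (2017).
10. H. Duminil-Copin, V. Tassion, A new proof of the sharpness of the phase transition for Bernoulli percolation and the Ising model, *Comm. Math. Phys.* 343 (2016); correction, 359 (2018).
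11. A. van Enter, R. Fernández, M. Makhmudov, E. Verbitskiy, On an extension of a theorem by Ruelle to long-range potentials, arXiv:2404.07326.
12. R. Fernández, C.-E. Pfister, Global specifications and nonquasilocality of projections of Gibbs measures, *Ann. Probab.* 25 (1997).
13. J. Fröhlich, R. Israel, E. Lieb, B. Simon, Phase transitions and reflection positivity I, *Comm. Math. Phys.* 62 (1978).
14. H.-O. Georgii, *Gibbs Measures and Phase Transitions*, 2nd ed., de Gruyter, 2011.
15. G. Grimmett, *The Random-Cluster Model*, Springer, 2006.
16. A. Johansson, A. Öberg, M. Pollicott, Continuous eigenfunctions of the transfer operator for Dyson models, *Math. Z.* 310 (2025), article 62; arXiv:2304.04202.
17. M. Makhmudov, The eigenfunctions of the transfer operator for the Dyson model in a field, arXiv:2502.09588.
18. M. Makhmudov, Concentration inequalities and transfer operators for supercritical Dyson models, arXiv:2508.01703.
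19. C. Newman, Inequalities for Ising models and field theories which obey the Lee–Yang theorem, *Comm. Math. Phys.* 41 (1975).
20. A. Raoufi, Translation-invariant Gibbs states of the Ising model: general setting, *Ann. Probab.* 48 (2020), Theorem 1.
21. D. Ruelle, Statistical mechanics of a one-dimensional lattice gas, *Comm. Math. Phys.* 9 (1968).
22. P. Walters, Ruelle's operator theorem and $g$-measures, *Trans. Amer. Math. Soc.* 214 (1975).
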